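\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newenvironment{claimproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\begin{document}
\title{\bf A short proof of the variable degeneracy theorem for digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D$ be a connected digraph, and let $f_1,\ldots,f_p$ be non-negative integer
functions on its vertices whose sum is everywhere at least the in-degree and the
out-degree. Bang-Jensen, Schweser, and Stiebitz determined when $D$ can be split
into parts $D_1,\ldots,D_p$ with $D_i$ weakly $f_i$-degenerate. We give a short,
self-contained proof of their theorem. It rests on the observation that, when no
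such partition exists and a single vertex is left uncolored, the colors of its
neighbors in any one block can be permuted at will. The structure of the blocks
is read off from this, without a minimal counterexample and without any
structure theorem for $2$-connected graphs. The same argument covers
multidigraphs and the extension to bidegeneracy due to Gon\c{c}alves,
Picasarri-Arrieta, and Reinald.
\end{abstract}

\noindent We keep the notation of \cite{BSS}; what is needed is collected in
Section~\ref{sec:terms}. We write $[1,p]=\{1,\ldots,p\}$, and $e_i$ is the $i$-th
unit vector of $\mathbb{N}_0^p$.

\section{Introduction}

Following Neumann-Lara~\cite{NL}, one colors a digraph by splitting its vertices
into classes that induce no directed cycle. On bidirected graphs this is ordinary
graph coloring. The theorem of Brooks~\cite{Brooks} was carried over to digraphs
by Mohar~\cite{Mohar} (see \cite{AA} for its history and further proofs), and it
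has the following list version. Here an \textbf{$L$-coloring} is a coloring in
which each vertex $v$ takes its color from a prescribed set $L(v)$.

\begin{theorem}[\textsc{Harutyunyan} and \textsc{Mohar} \cite{HM}]\label{thm:list}
Suppose that a connected digraph $D$ has no $L$-coloring, although
$|L(v)|\ge\max\{d_D^+(v),d_D^-(v)\}$ for every vertex $v$. Then each block of $D$
is a directed cycle, a bidirected complete graph, or a bidirected odd cycle.
\end{theorem}

Degeneracy gives a common framework for such results. For
$h:V(D)\to\mathbb{N}_0$, call $D$ \textbf{weakly $h$-degenerate} if each non-empty
subdigraph $H$ has a vertex $v$ with $\min\{d_H^+(v),d_H^-(v)\}<h(v)$. For
$h\equiv1$ this says that $D$ is acyclic. Given
$f=(f_1,\ldots,f_p):V(D)\to\mathbb{N}_0^p$, an \textbf{$f$-partition} of $D$ is a
partition into induced, possibly empty, subdigraphs $D_1,\ldots,D_p$ with $D_i$
weakly $f_i$-degenerate for each $i$. If there is one, $D$ is
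\textbf{$f$-partitionable}. The natural degree condition is
\begin{equation}\label{eq:deg}
f_1(v)+\cdots+f_p(v)\ \ge\ \max\{d_D^+(v),d_D^-(v)\}\qquad\text{for all }v\in V(D).
\end{equation}
The pairs $(D,f)$ for which it fails to suffice are the \textbf{hard pairs}, which
are generated by four rules.
\begin{itemize}
\item[(H1)] Type \textbf{(M)}: $D$ is an Eulerian block and, for some fixed $j$,
we have $f(v)=d_D^+(v)\,e_j$ at every vertex $v$.
\item[(H2)] Type \textbf{(K)}: $D$ is a bidirected complete graph and $f$ is a
constant vector $(n_1,\ldots,n_p)$ with sum $|D|-1$ and at least two non-zero
entries.
\item[(H3)] Type \textbf{(C)}: $D$ is a bidirected odd cycle and
$f\equiv e_k+e_\ell$ for some $k\ne\ell$.
\item[(H4)] \textbf{Merging}: $D$ arises from disjoint hard pairs $(D^1,f^1)$ and
$(D^2,f^2)$ by identifying a vertex $v^1$ of $D^1$ with a vertex $v^2$ of $D^2$.
At the new vertex $f$ equals $f^1(v^1)+f^2(v^2)$, and all other vertices keep
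their values.
\end{itemize}
Our purpose is to give a simple proof of the following result.

\begin{theorem}[\textsc{Bang-Jensen}, \textsc{Schweser}, and \textsc{Stiebitz}
\cite{BSS}]\label{thm:main}
Let $p\ge1$, let $D$ be a connected digraph, and let $f:V(D)\to\mathbb{N}_0^p$
satisfy \eqref{eq:deg}. Then $D$ has no $f$-partition if and only if $(D,f)$ is a
hard pair.
\end{theorem}

We know of two earlier proofs. The one in \cite{BSS} takes a smallest
counterexample, excludes separating vertices by gluing partitions together, and
then shifts colors around cycles. With the help of the Fan Lemma it shows that
every even cycle has two chords, and it then invokes Gallai's
theorem~\cite{Gallai} that a block with this property is a complete graph or an
odd cycle. The second proof, by Gon\c{c}alves, Picasarri-Arrieta, and
Reinald~\cite{GPR}, analyzes a linear time algorithm that passes a more general
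instance through a chain of reductions. The undirected case is due to Borodin,
Kostochka, and Toft~\cite{BKT}; it and its extension to hypergraphs~\cite{SS} are
also proved by induction. Short proofs are known for list coloring of undirected
graphs (see, e.g., \cite{KSW,Kriv}, and \cite{CFLSW} for a recent proof).

The proof below examines each block of $D$ directly. Leave a vertex $v$
uncolored, and consider a path $xy\ldots z$ that joins two neighbors of $v$ and
meets no other. One rotation of the colors shows that $y$ and $z$ have the same
color, and that the colors of $x$ and $z$ can be exchanged. Unless the block is
of type (M), the second fact lets us give any two neighbors of $v$ in it
different colors, and then the first leaves room only for complete graphs and
cycles. The only outside facts we use are the block decomposition and the fact
that the transpositions given by the edges of a connected graph generate all
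permutations of its vertices.

Several ingredients are borrowed, and are proved again here. Shifting colors is
Gallai's idea~\cite{Gallai}. Proposition~\ref{prop:hard}, Claim~\ref{cl:tight},
the rotation and count behind Claim~\ref{cl:link}, and the use of a color exchange
to find opposite arcs all occur in \cite{BSS}. Splitting $f$ at a separating vertex
by counting colors goes back to \cite{BKT}, and Claim~\ref{cl:colors} has
counterparts in \cite{KSW,SS}. Colorings with one uncolored vertex behave like
Wilson's sliding puzzles~\cite{Wilson}, although no result about these is needed.
What we believe to be new is the use of Claim~\ref{cl:block} in place of the
induction, and of Claims~\ref{cl:permute} and~\ref{cl:shape} in place of the Fan
Lemma and Gallai's theorem.

\section{Basic Terminology}\label{sec:terms}

Digraphs are finite and have no loops or parallel arcs; opposite arcs are allowed.
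Neighbors, paths, distances, components, and blocks refer to the
\textbf{underlying graph} $G(D)$. In particular, a \textbf{block} is a maximal
connected subdigraph without a separating vertex, and $\mathscr{B}_v(D)$ is the
set of blocks containing $v$. A digraph is \textbf{bidirected} if any two adjacent
vertices are joined by two opposite arcs, and \textbf{Eulerian} if
$d^+(v)=d^-(v)$ for all $v$. We use two standard facts about a connected
digraph~$D$.
\begin{itemize}
\item[(B1)] Each arc lies in exactly one block. The blocks can be ordered so that
each but the first meets the union of its predecessors in exactly one vertex.
\item[(B2)] If $B\in\mathscr{B}_v(D)$ and $|B|\ge2$, then $B-v$ is connected. If
$K$ is the component of $D-v$ containing $B-v$, then $v$ has the same neighbors in
$K$ as in $B$.
\end{itemize}
If $D$ is Eulerian, then as many arcs enter $K$ as leave it, and hence
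$d_B^+(v)=d_B^-(v)$. Thus the blocks of an Eulerian digraph are Eulerian.

Let $X\subseteq V(D)$ and $\varphi:X\to[1,p]$. An \textbf{obstruction} for $\varphi$
is a non-empty subdigraph $H$ of $D[X]$ whose vertices $u$ all have the same color
$i$ and satisfy $d_H^+(u)\ge f_i(u)$ and $d_H^-(u)\ge f_i(u)$. If there is none,
$\varphi$ is an \textbf{$f$-coloring} of $D[X]$. So the $f$-colorings of $D$ are
just its $f$-partitions. They have two evident properties.
\begin{itemize}
\item[(F1)] Restrictions of $f$-colorings are $f$-colorings, and $f$-colorings of
the components of $D[X]$ combine to an $f$-coloring of $D[X]$.
\item[(F2)] Suppose that, in an $f$-coloring of $D[X]$, a vertex $v\notin X$ has
fewer than $f_i(v)$ out-neighbors of color $i$, or fewer than $f_i(v)$
in-neighbors of color $i$. Then giving $v$ the color $i$ yields an $f$-coloring.
\end{itemize}
Indeed, a component of an obstruction is again an obstruction, and a new
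obstruction in (F2) would have to contain $v$.

\section{Proof of the main result}\label{sec:proof}

We begin with the easy direction of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:hard}
If $(D,f)$ is a hard pair, then every map $\varphi:V(D)\to[1,p]$ has an
obstruction.
\end{proposition}

\begin{proof}
A vertex $v$ with $f_{\varphi(v)}(v)=0$ is an obstruction by itself, so assume there
is no such vertex. In type (M), all vertices then have color $j$, and $D$ is an
obstruction. In type (K), some color $i$ is used on more than $n_i$ vertices, and
these induce an obstruction. In type (C), only the colors $k$ and $\ell$ are used,
so two adjacent vertices have the same color and induce an obstruction.

For a merged pair, induction on the construction gives obstructions
$H^1\subseteq D^1$ and $H^2\subseteq D^2$ with respect to $f^1$ and $f^2$. If one
of them avoids the merged vertex, it is an obstruction with respect to $f$.
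Otherwise both have the color of that vertex, their degrees there add up, and
$H^1\cup H^2$ is an obstruction.
\end{proof}

We prove the other direction in the following form.

\begin{theorem}\label{thm:blocks}
Let $D$ be a connected digraph, let $f$ satisfy \eqref{eq:deg}, and suppose that $D$
is not $f$-partitionable. Then there are functions $f_B:V(B)\to\mathbb{N}_0^p$, one
for each block $B$, such that each $(B,f_B)$ is of type {\upshape(M)},
{\upshape(K)}, or {\upshape(C)}, and
\begin{equation}\label{eq:sum}
f(v)=\sum_{B\in\mathscr{B}_v(D)}f_B(v)\qquad\text{for all }v\in V(D).
\end{equation}
\end{theorem}

Merging the blocks in the order given by (B1) then shows that $(D,f)$ is a hard
pair. Thus Theorem~\ref{thm:main} follows from Proposition~\ref{prop:hard} and
Theorem~\ref{thm:blocks}.

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
Let $\Phi_v$ be the set of $f$-colorings of $D-v$. In such a coloring we call $v$
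the \textbf{hole}.

\begin{claim}\label{cl:tight}
For every vertex $v$, the set $\Phi_v$ is non-empty. In each $\varphi\in\Phi_v$ and
for each color $i$, the hole has exactly $f_i(v)$ out-neighbors and exactly
$f_i(v)$ in-neighbors of color $i$. In particular, $D$ is Eulerian.
\end{claim}

\begin{claimproof}
Color the vertices $u\ne v$ in order of non-increasing distance from $v$. When $u$
is reached, it still has an uncolored neighbor. By \eqref{eq:deg}, it therefore has
fewer than $\sum_i f_i(u)$ colored out-neighbors or fewer than $\sum_i f_i(u)$
colored in-neighbors, and (F2) applies for some $i$. Hence $\Phi_v\ne\varnothing$.
No $\varphi\in\Phi_v$ extends to $v$, so by (F2) all the numbers in the claim are at
least $f_i(v)$. Summing over $i$ and using \eqref{eq:deg} gives equality.
\end{claimproof}

Let $\varphi\in\Phi_v$, and let $u$ be a neighbor of $v$ of color $i$. If we uncolor
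$u$, then by Claim~\ref{cl:tight} and (F2) we may give $v$ the color $i$. The
result lies in $\Phi_u$, and we say that we have \textbf{moved the hole} from $v$
to $u$. In this way the hole can be moved along any walk.

\begin{claim}\label{cl:block}
Let $B\in\mathscr{B}_v(D)$. For each color $i$, the number of out-neighbors of $v$
in $B$ of color $i$ is the same for all $\varphi\in\Phi_v$. The same holds for
in-neighbors.
\end{claim}

\begin{claimproof}
We may assume $|B|\ge2$. Take $K$ as in (B2), and let $\varphi,\psi\in\Phi_v$. By
(F1), the map equal to $\psi$ on $K$ and to $\varphi$ elsewhere lies in $\Phi_v$.
Applying Claim~\ref{cl:tight} to this map and to $\varphi$, we see that $\psi$ and
$\varphi$ give the same counts inside $K$. By (B2), these are the counts inside $B$.
\end{claimproof}

Let the $i$-th coordinate of $f_B(v)$ be this number of out-neighbors. Then
\eqref{eq:sum} holds by Claim~\ref{cl:tight} and (B1). It remains to fix a block
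$B$ and find the type of $(B,f_B)$. From now on, all vertices and paths we mention
lie in $B$, and $N(v)$ is the set of neighbors of $v$ in $B$. Let $S(v)$ be the set
of colors that a coloring $\varphi\in\Phi_v$ uses on $N(v)$. By
Claim~\ref{cl:block}, it does not depend on $\varphi$.

\begin{claim}\label{cl:colors}
The set $S(v)$ is the same set $S$ for all $v\in V(B)$.
\end{claim}

\begin{claimproof}
It suffices to show that $S(u)\subseteq S(v)$ whenever $u$ and $v$ are adjacent. Let
$i\in S(u)$. Start with the hole at $u$ and move it to a vertex of $N(u)$ of color
$i$, so that $u$ receives the color $i$. Now move the hole to $v$ along a path in
the connected digraph $B-u$. Since $u$ keeps its color, $i\in S(v)$.
\end{claimproof}

If $S\subseteq\{j\}$ for some $j$, then $f_B(v)=d_B^+(v)\,e_j$ for all $v\in V(B)$.
As $B$ is Eulerian, $(B,f_B)$ is of type (M). So assume that $|S|\ge2$.

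A \textbf{$v$-link} is a path $x_1x_2\ldots x_m$ in $B-v$, with $m\ge2$, that meets
$N(v)$ exactly in its two ends. Let $R_v$ be the graph on $N(v)$ in which two
vertices are adjacent if they are the ends of a $v$-link. Any two vertices of
$N(v)$ are joined by a path in $B-v$, and the vertices of $N(v)$ cut this path into
$v$-links. Hence $R_v$ is connected.

\begin{claim}\label{cl:link}
Let $x_1x_2\ldots x_m$ be a $v$-link, and let $\varphi\in\Phi_v$. Then:
\begin{itemize}
\item[\upshape(a)] $\varphi(x_2)=\varphi(x_m)$.
\item[\upshape(b)] Some coloring in $\Phi_v$ has the colors of $x_1$ and $x_m$
exchanged, and agrees with $\varphi$ outside the link.
\end{itemize}
\end{claim}

\begin{claimproof}
Put $c_j=\varphi(x_j)$, and move the hole once around the cycle $vx_1\ldots x_mv$.
The colors on the link change from $(c_1,c_2,\ldots,c_m)$ to $(c_2,\ldots,c_m,c_1)$,
and nothing else changes. On $N(v)$ only $x_1$ and $x_m$ are affected: their colors
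were $c_1,c_m$ and are now $c_2,c_1$. By Claim~\ref{cl:block}, the number of arcs
between $v$ and each color class is as before, so $\{c_1,c_m\}=\{c_2,c_1\}$. Hence
$c_2=c_m$, and both statements follow.
\end{claimproof}

\begin{claim}\label{cl:permute}
Let $v\in V(B)$. Then:
\begin{itemize}
\item[\upshape(a)] For distinct $x,z\in N(v)$, there is a $\varphi\in\Phi_v$ with
$\varphi(x)\ne\varphi(z)$.
\item[\upshape(b)] Each vertex of $N(v)$ is joined to $v$ by two opposite arcs.
\end{itemize}
\end{claim}

\begin{claimproof}
By Claim~\ref{cl:link}(b), we can transpose the colors on $N(v)$ along any edge of
$R_v$. As $R_v$ is connected, we can permute them arbitrarily while staying in
$\Phi_v$. Since $|S|\ge2$, this proves (a).

Now give $x$ and $z$ different colors and exchange them, keeping the rest of $N(v)$
fixed. By Claim~\ref{cl:block}, $x$ is an out-neighbor of $v$ if and only if $z$ is,
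and likewise for in-neighbors. As $B$ is Eulerian, $N(v)$ contains an out-neighbor
and an in-neighbor. So all its vertices are both.
\end{claimproof}

\begin{claim}\label{cl:shape}
$G(B)$ is a complete graph or a cycle.
\end{claim}

\begin{claimproof}
Suppose that $v$ has a non-neighbor in $B-v$. Let $U$ be a component of
$B-(N(v)\cup\{v\})$, and let $T$ be the set of vertices of $N(v)$ with a neighbor in
$U$. Since $B$ is a block, $|T|\ge2$. Let $x\in T$, and let $y$ be a neighbor of $x$
in $U$. For each $z\in T\setminus\{x\}$ there is a $v$-link $xy\ldots z$ through $U$,
so Claim~\ref{cl:link}(a) gives
\begin{equation}\label{eq:tied}
\varphi(z)=\varphi(y)\qquad\text{for all }z\in T\setminus\{x\}\text{ and all }
\varphi\in\Phi_v.
\end{equation}
By Claim~\ref{cl:permute}(a), there is only one such $z$; that is, $T=\{x,z\}$.

Suppose that a $v$-link with end $z$ avoids $U$. By Claim~\ref{cl:permute}(a) we can
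give its ends different colors, and by Claim~\ref{cl:link}(b) we can then change the
color of $z$ without changing that of $y$. This contradicts \eqref{eq:tied}. So
every $v$-link with end $z$ meets $U$, and by symmetry so does every $v$-link with
end $x$. A $v$-link meeting $U$ has all its inner vertices in $U$, and so has both
ends in $T$. As $R_v$ is connected, $N(v)=\{x,z\}$. Moreover, $x$ and $z$ are not
adjacent, for the edge $xz$ would be a $v$-link avoiding $U$.

Thus a vertex with a non-neighbor has exactly two neighbors, and each of these again
has a non-neighbor. Since $G(B)$ is connected, it is complete or $2$-regular.
\end{claimproof}

By Claim~\ref{cl:permute}(b), $B$ is bidirected. Suppose first that $G(B)$ is
complete. Then $f_B(v)$ lists how often each color occurs on $B$ when the hole is at
$v$, and moving the hole within $B$ does not alter these numbers. So $f_B$ is a
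constant vector with sum $|B|-1$ and with $|S|\ge2$ non-zero entries, and $(B,f_B)$
is of type (K).

Finally, let $G(B)$ be a cycle $vx_1\ldots x_mv$. Then $S=\{k,\ell\}$ for some
$k\neq\ell$, and wherever the hole is, its two neighbors have the colors $k$ and
$\ell$. So $f_B\equiv e_k+e_\ell$. Let $\varphi\in\Phi_v$ and $1\le j<m$. After the
hole is moved along $vx_1\ldots x_j$, its neighbors have the colors $\varphi(x_j)$
and $\varphi(x_{j+1})$. Hence $\varphi$ colors $x_1,\ldots,x_m$ alternately with $k$
and $\ell$. Since $\varphi(x_1)\ne\varphi(x_m)$, the number $m$ is even. So the cycle
is odd, and $(B,f_B)$ is of type (C).
\end{proof}

A version for multidigraphs is stated in \cite{BSS} without a separate proof. There,
degrees count arcs, and types (K) and (C) are widened by allowing every arc to be
replaced by $t\ge1$ parallel arcs while $f$ is multiplied by $t$.

\begin{theorem}\label{thm:multi}
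With this definition of hard pairs, Theorem~\ref{thm:main} holds for multidigraphs.
\end{theorem}

\begin{proof}
Count arcs instead of neighbors in (F2), in Claims~\ref{cl:tight}
and~\ref{cl:block}, and in the definition of $f_B$. The only step that changes is
Claim~\ref{cl:permute}(b). The exchange now shows that all vertices of $N(v)$
receive the same number of arcs from $v$, and that all send the same number of arcs
to $v$. As $B$ is Eulerian, these two numbers have a common value $t(v)\ge1$.
Adjacent vertices have the same value, so $t$ is constant on $B$. The last two
paragraphs of the proof of Theorem~\ref{thm:blocks} then apply to $f_B/t$.
\end{proof}

\section{Applications of Theorem~\ref{thm:blocks} and its proof}

\subsection{List-colorings of digraphs}

We recall from \cite{BSS} how Theorem~\ref{thm:list} follows.

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Number the colors so that all lists lie in $[1,p]$, and put
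$f(v)=\sum_{i\in L(v)}e_i$. The $f$-colorings of $D$ are its $L$-colorings, so
Theorem~\ref{thm:blocks} applies. By \eqref{eq:sum}, all entries of each $f_B$ are
at most $1$. A block of type (M) is therefore a directed cycle or a single vertex.
The other blocks are bidirected complete graphs or bidirected odd cycles.
\end{proof}

\subsection{Bidegeneracy}

Gon\c{c}alves, Picasarri-Arrieta, and Reinald~\cite{GPR} replace $f$ by two functions
$f^+,f^-:V(D)\to\mathbb{N}_0^p$. An obstruction $H$ of color $i$ must now satisfy
$d_H^+(u)\ge f_i^+(u)$ and $d_H^-(u)\ge f_i^-(u)$ at each of its vertices. In type
(M) the block need not be Eulerian, and $f^\pm(v)=d_D^\pm(v)\,e_j$. Types (K) and (C)
are as before, with $f^+=f^-$, and merging adds both functions. Our argument also
gives their characterization, though not their linear running time.

\begin{theorem}[\cite{GPR}]
Let $D$ be a connected digraph with $\sum_i f_i^+(v)\ge d_D^+(v)$ and
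$\sum_i f_i^-(v)\ge d_D^-(v)$ for all $v$. Then every map $V(D)\to[1,p]$ has an
obstruction if and only if $(D,(f^+,f^-))$ is a hard pair.
\end{theorem}

\begin{proof}
Repeat Section~\ref{sec:proof}, comparing out-neighbors with $f^+$ and in-neighbors
with $f^-$, and let Claim~\ref{cl:block} define both $f_B^+$ and $f_B^-$. Now $D$ need
not be Eulerian. This property was used only for type (M), where it is no longer
required, and for Claim~\ref{cl:permute}(b).

So let $|S|\ge2$. Neither Claim~\ref{cl:shape} nor the parity argument uses
Claim~\ref{cl:permute}(b). Hence $G(B)$ is a complete graph of order at least three
or an odd cycle, and it is not bipartite. The exchange in Claim~\ref{cl:permute}
shows that each vertex of $B$ is a source of $B$, is a sink of $B$, or is joined to
all its neighbors in $B$ by opposite arcs. If $B$ were not bidirected, then by
connectivity all its vertices would be sources or sinks, and $G(B)$ would be
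bipartite. So $B$ is bidirected, $f_B^+=f_B^-$, and the proof ends as before.
\end{proof}

\end{document}
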